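\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Unimodality of Independence Polynomials Beyond Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ let $i_k(G)$ count the independent sets of size $k$. Zhang and Li, and then Li, Vallier and Zhang,
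proved that this sequence is unimodal when $G$ is a forest, that is, when its maximum average degree is less than $2$.
We show that unimodality persists above this threshold. There are absolute constants $\varepsilon>0$ and $n_0$ such that
the sequence is unimodal for every graph of maximum average degree at most $2+\varepsilon$ and girth at least $n_0$.
Besides all forests, this covers planar graphs of large girth and sufficiently fine subdivisions of arbitrary graphs.
For graphs with at least $n_0$ vertices no girth hypothesis is needed, and the sequence is strictly log-concave wherever
$i_k\ge i_{k-1}/15$. For large forests we obtain log-concavity at all ranks up to $3\alpha/4$, where $\alpha$ is the
independence number; the previous bound was $17\alpha/25$. The fraction $3/4$ cannot be replaced by $19/20$, which
answers a question of Galvin. The proof transfers a spectral gap of the hard-core model from forests to sparse graphs
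by deleting a random set of vertices. The forest theorem is used only for forests with fewer than $n_0$ vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs are finite and simple. A set of vertices is independent if it spans no edge. We write $i_k=i_k(G)$ for the
number of independent sets of size $k$ in $G$, $\alpha(G)$ for the largest size of such a set, and
$I(G;x)=\sum_ki_kx^k$ for the independence polynomial. The independence sequence $(i_0,\dots,i_{\alpha(G)})$ is unimodal if it
weakly increases up to some rank and weakly decreases from there, and a polynomial is called unimodal when its
coefficients are. The sequence is log-concave at $k$ if $i_k^2\ge i_{k-1}i_{k+1}$.

The girth of $G$ is the length of a shortest cycle, and is infinite for a forest. The maximum average degree $\mad(G)$
is the maximum of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$. Thus $G$ is a forest exactly when
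$\mad(G)<2$. A pseudoforest is a graph with at most one cycle in each component.

In 1987, Alavi, Malde, Schwenk and Erd\H{o}s showed that the independence sequence of a graph can rise and fall in any
pattern, and asked whether that of a forest must be unimodal~\cite{AMSE}. Claw-free graphs have log-concave independence
sequences~\cite{Hamidoune,CS}, whereas bipartite graphs need not have unimodal ones~\cite{BK}. In 2026, Fang, Lu, Nevo,
Yao and Zheng proved unimodality for all sufficiently large forests~\cite{FLNYZ}. Zhang and Li~\cite{ZL}, and then Li,
Vallier and Zhang~\cite[Theorem~1.1]{LVZ}, gave computer-assisted proofs of the full statement, which we call the
\emph{forest theorem}: the independence sequence of every finite forest is unimodal.

Log-concavity is more delicate. It fails for two trees on $26$ vertices~\cite{KLYM}, and many further failures are now
known~\cite{BR,Fan}. On the positive side, Fang, Lu, Nevo, Yao and Zheng proved it for large forests at the ranks
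$n/5\le k\le17\alpha/25$, where $n$ is the order. Levit extended this range to $1\le k\le17\alpha/25$ and deduced that
$I(F;\lambda x)$ is unimodal for every large forest $F$ and $0<\lambda\le1$~\cite{Levit}. Galvin constructed failures at distance
of order $\alpha/\log\alpha$ from the end of the sequence, and asked whether the distance can be linear~\cite{Galvin}.

\begin{question}[Galvin]\label{q:galvin}
Are there a constant $c>0$ and trees with arbitrarily large $\alpha$ for which log-concavity fails at a rank
$k\le(1-c)\alpha$?
\end{question}

We extend the forest theorem to a class of graphs with cycles and answer Question~\ref{q:galvin}. The main result is as
follows.

\begin{theorem}\label{thm:main}
There are absolute constants $\varepsilon>0$ and $n_0$ such that every graph $G$ with $\mad(G)\le2+\varepsilon$ and girth
at least $n_0$ has a unimodal independence sequence.
\end{theorem}

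Every forest satisfies both hypotheses. So do the following graphs, whose treewidth and degrees are unbounded.

\begin{corollary}\label{cor:classes}
\textup{(a)} For each $t$ there is $g_t$ such that every graph with no $K_t$ minor and girth at least $g_t$ has a
unimodal independence sequence. In particular this holds for all planar graphs of sufficiently large girth.

\textup{(b)} There is an absolute constant $s$ such that subdividing every edge of an arbitrary graph at least $s$ times
produces a graph with a unimodal independence sequence.
\end{corollary}

For large graphs we can drop the girth hypothesis and strengthen the conclusion.

\begin{theorem}\label{thm:large}
There are absolute constants $\varepsilon>0$ and $n_0$ such that the following hold for every graph $G$ with
$\mad(G)\le2+\varepsilon$ and at least $n_0$ vertices.

\textup{(a)} If $1\le k\le\alpha(G)$ and $i_k\ge i_{k-1}/15$, then $i_k^2>i_{k-1}i_{k+1}$.

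\textup{(b)} The polynomial $I(G;\lambda x)$ is unimodal for every $0<\lambda\le15$.

\textup{(c)} If $G$ is a forest, then $i_k^2>i_{k-1}i_{k+1}$ for all $1\le k\le\frac34\alpha(G)$.
\end{theorem}

One might hope to push (c) to $(1-o(1))\alpha$, or to allow any fixed bound on $\mad(G)$ once $G$ is large. Both
statements are false.

\begin{theorem}\label{thm:limits}
\textup{(a)} There are arbitrarily large trees $T$ of maximum degree $12$ such that $i_k^2<i_{k-1}i_{k+1}$ for some
$k\le\frac{19}{20}\alpha(T)$.

\textup{(b)} There are arbitrarily large connected graphs of bounded degree, treewidth at most $81$ and maximum average
degree at most $84$ whose independence sequences are not unimodal.
\end{theorem}

As in~\cite{FLNYZ,ZL,LVZ}, we study a rank $k$ through the hard-core measure whose mean is $k$. The passage from a normal
approximation to a second difference by Fourier inversion follows~\cite{FLNYZ,Levit}; see~\cite{JPSS} for the local limit
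theorem at bounded degree. Those papers on forests control the fluctuations by the tree recursion, which is not available
once there are cycles. We control them by a spectral gap. For trees such a gap was proved by Efthymiou, Hayes,
\v{S}tefankovi\v{c} and Vigoda~\cite{EHSV}, and at all activities below $e^2$ by Chen, Yang, Yin and Zhang~\cite{CYYZ}. We
extend it to activity $31/2$ and to the graphs of Theorem~\ref{thm:large}. The step that handles cycles is a bound on the
cross terms of the generator which does not depend on the degrees (Lemma~\ref{lem:cross}). Further credits accompany the
individual lemmas.

Section~\ref{sec:prelim} introduces the hard-core measure and constructs the random deletion set.
Section~\ref{sec:argument} deduces the positive results from their analytic inputs, which are proved in
Sections~\ref{sec:inputs} and~\ref{sec:mean}. Section~\ref{sec:limits} proves Theorem~\ref{thm:limits}, and
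Section~\ref{sec:scope} records what remains open.

\section{Preliminaries}\label{sec:prelim}

This section sets up the notation and proves the one structural fact that we need about sparse graphs
(Lemma~\ref{lem:delete}). Throughout, $\Lambda=31/2$. The letters $c$ and $C$ denote positive absolute constants that may
change from line to line, and letters introduced inside a proof are local to it.

\subsection{Notation}\label{sec:notation}

Let $G$ have $n$ vertices, and let $N(v)$ and $N[v]$ denote open and closed neighbourhoods, with the same notation for
sets of vertices. The hard-core measure at activity $\lambda>0$ gives an independent set $S$ probability
$\lambda^{|S|}/I(G;\lambda)$. Put
\[
K=|S|,\qquad P_k=\Pp(K=k)=\frac{i_k\lambda^k}{I(G;\lambda)},\qquad \mu_G(\lambda)=\E K,\qquad\sigma_G^2=\Var K .
\]
Write $\one_v$ for the indicator of $v\in S$ and $\pi_v=\E\one_v$. Whatever the state of the other vertices, $v$ is
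occupied with probability at most $\lambda/(1+\lambda)$; hence $\mu_G(\lambda)\le\lambda n$. The mean $\mu_G(\lambda)$ is continuous and
increasing in $\lambda$. A vertex $v$ is \emph{free} in $S$ if $S\cap N[v]=\emptyset$. Given $S\cap D$, for a set $D$ of vertices,
$S\setminus D$ has the hard-core law of the induced subgraph $G-D-N(S\cap D)$.

\paragraph{The generator.}
For a real function $f$ on the independent sets define
\[
L_vf(S)=\begin{cases}f(S)-f(S-v)&\text{if }v\in S,\\ \lambda\bigl(f(S)-f(S+v)\bigr)&\text{if $v$ is free in }S,\\
0&\text{otherwise.}\end{cases}
\]
Equivalently, $L_vf=(1+\lambda)(f-\E[f\mid S\setminus\{v\}])$, so $L_v/(1+\lambda)$ is an orthogonal projection for the inner
product $\langle f,g\rangle=\E fg$. Put $L_U=\sum_{v\in U}L_v$ and $L=L_{V(G)}$. The Dirichlet form is
\[
\cE(f)=\langle f,Lf\rangle=\E\sum_{v\in S}\bigl(f(S)-f(S-v)\bigr)^2 .
\]
The kernel of $L$ consists of the constants. Let $\gap(G)$ be the least positive eigenvalue of $L$, taken to be infinite
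for the null graph. The inequality $\gap(G)\ge\gamma$ is equivalent to each of
\begin{equation}\label{eq:gap}
\gamma\Var f\le\cE(f)\quad\text{for all }f,\qquad\qquad \gamma\,\cE(f)\le\|Lf\|^2\quad\text{for all }f .
\end{equation}
Since $\cE(K)=\mu_G(\lambda)$, it implies $\sigma_G^2\le\lambda n/\gamma$.

\subsection{Messages}\label{sec:messages}

For a vertex $v$ of a graph $H$, the \emph{message} $p=p(H,v)$ is the probability that $v$ is occupied in $H$. Put
\[
r=\frac p{1-p},\qquad\varphi=-\log(1-p)=\log\frac{I(H;\lambda)}{I(H-v;\lambda)},\qquad
Y=\log\frac{I(H-v;\lambda)}{I(H-N[v];\lambda)} .
\]
If $z_1,\dots,z_m$ are the neighbours of $v$ and $H_i=H-\{v,z_1,\dots,z_{i-1}\}$, telescoping gives the recursion of
Weitz~\cite{Weitz}:
\begin{equation}\label{eq:rec}
r=\lambda e^{-Y},\qquad Y=\sum_{i=1}^m\varphi(H_i,z_i).
\end{equation}
In a rooted forest let $T_v$ be the subtree of descendants of $v$, including $v$, and let $p_v,\varphi_v,Y_v$ refer to the
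pair $(T_v,v)$. Then $Y_v=\sum_u\varphi_u$, summed over the children $u$ of $v$.

\subsection{The deletion set}

\begin{lemma}[the deletion set]\label{lem:delete}
Let $\ell\ge3$ be an integer and let $\mad(G)\le2+1/(2\ell)$. There is a random set $D\subseteq V(G)$, containing each
vertex with probability at most $2/\ell$, such that $G-D$ is always a pseudoforest with no path on $4\ell$ vertices.
\end{lemma}

\emph{Credit.} Random deletion sets of this kind are studied under the name of fractional fragility; see~\cite{DS}.

\begin{proof}
We first find, by induction on $n$, a random set $D_1$ that contains each vertex with probability at most $1/\ell$ and
leaves a pseudoforest. If $G$ has a vertex of degree at most one, or a component that is a cycle, remove it, apply the
induction hypothesis and put it back. Otherwise suppress the vertices of degree two. This gives a multigraph with $n'$
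vertices and $m'\ge3n'/2$ edges. If $G$ had no path consisting of $\ell$ vertices of degree two, we would have
$n\le n'+(\ell-1)m'\le\ell m'$ and
\[
|E(G)|-n=m'-n'\ge m'/3\ge n/(3\ell),
\]
contrary to the bound on $\mad(G)$. So such a path exists. Remove its $\ell$ vertices, apply the induction hypothesis, and
add one of them, chosen uniformly, to $D_1$. The other $\ell-1$ can be put back one at a time, each with at most one
neighbour present. This preserves the property of being a pseudoforest.

In each component of $G-D_1$, let the core be the cycle if there is one, and an arbitrary vertex otherwise. Choose a
uniform residue modulo $\ell$, and delete the vertices outside the cores whose distance to the core has this residue. On
each cycle of length $m\ge\ell$, delete the vertices in positions $\ell,2\ell,\dots,\lfloor m/\ell\rfloor\ell$, counted from a
uniform starting point. This step deletes each vertex with probability at most $1/\ell$. A surviving path has at most
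$2\ell-2$ core vertices. Its other vertices form at most two segments along which the distance to the core is monotone,
and each segment has fewer than $\ell$ vertices.
\end{proof}

\section{The conditioning argument}\label{sec:argument}

This section proves Theorems~\ref{thm:main} and~\ref{thm:large} and Corollary~\ref{cor:classes}. The inputs are the
spectral gap with its variance bound (Theorem~\ref{thm:gap}), the normal approximation (Theorem~\ref{thm:normal}), the
Fourier bound (Lemma~\ref{lem:fourier}) and the lower bound for the mean of a forest (Theorem~\ref{thm:mean}). The absolute
constants $\gamma$, $C_0$ and $\ell_0$ are those of Theorem~\ref{thm:gap}.

\subsection{Log-concavity at the hard-core mean}

\begin{proposition}[the ranks up to the mean]\label{prop:lc}
There is an integer $\ell\ge\ell_0$ such that every sufficiently large graph $G$ with $\mad(G)\le2+1/(2\ell)$ satisfies
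$i_k^2>i_{k-1}i_{k+1}$ for $1\le k\le\mu_G(\Lambda)$.
\end{proposition}

\emph{Idea.} Given the state of the deletion set, $K$ is nearly normal, and its conditional mean stays within a small
multiple of $\sqrt{\lambda n}$ of $k$. A mixture of such laws is concave at $k$.

\begin{proof}
Suppose first that $k<n^{1/4}$. A uniform $j$-set of vertices spans $O(j^2/n)$ edges on average, so
$i_j=\binom nj(1-O(j^2/n))$. Therefore
\[
\frac{i_k^2}{i_{k-1}i_{k+1}}\ge\Bigl(1+\frac1k\Bigr)\bigl(1-O(k^2/n)\bigr)>1
\]
for large $n$.

Now let $k\ge n^{1/4}$, and choose $\lambda\le\Lambda$ with $\mu_G(\lambda)=k$. Put $\nu=\lambda n$, so that $\nu\ge k\ge n^{1/4}$, and let
$\chi(x)=\E e^{ix(K-k)/\sqrt\nu}$. Fourier inversion gives
\begin{equation}\label{eq:inversion}
\frac\pi2\,\nu^{3/2}\,(2P_k-P_{k-1}-P_{k+1})
=\int_0^{\pi\sqrt\nu}\nu\Bigl(1-\cos\frac x{\sqrt\nu}\Bigr)\operatorname{Re}\chi(x)\,dx .
\end{equation}
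The factor in front of $\operatorname{Re}\chi(x)$ lies between $2x^2/\pi^2$ and $x^2/2$. Fix $T>\sqrt\gamma$ and consider three
ranges of $x$.

For $x\le\sqrt\gamma$, the bound $\sigma_G^2\le\nu/\gamma$ gives $\operatorname{Re}\chi(x)\ge1-x^2/(2\gamma)\ge\frac12$. For $x\ge T$,
Lemma~\ref{lem:fourier} gives $|\chi(x)|\le e^{-cx^2}$.

For $\sqrt\gamma\le x\le T$, take the set $D$ of Theorem~\ref{thm:gap}, and let $\bar\mu$ and $\bar\sigma^2$ be the conditional mean
and variance of $K$ given $S\cap D$. The graph $G-D-N(S\cap D)$ is a pseudoforest with no path on $4\ell$ vertices, so
Theorem~\ref{thm:normal} applies to the conditional law. Hence
\[
\bigl|\chi(x)-\E e^{-\bar\sigma^2x^2/(2\nu)}\bigr|\le\frac T{\sqrt\nu}\,\E|\bar\mu-k|+o(1)\le T\sqrt{C_0/\ell}+o(1),
\]
where $o(1)$ tends to zero as $n\to\infty$, uniformly in $G$ and $k$ for fixed $T$ and $\ell$. In particular
$\operatorname{Re}\chi(x)\ge-T\sqrt{C_0/\ell}-o(1)$.

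The right side of \eqref{eq:inversion} is therefore at least
\[
\frac{\gamma^{3/2}}{3\pi^2}-\frac12\int_T^\infty x^2e^{-cx^2}\,dx-\frac{T^3}6\Bigl(T\sqrt{C_0/\ell}+o(1)\Bigr).
\]
This is positive if we choose first $T$, then $\ell$, and then $n$ large enough. So $2P_k>P_{k-1}+P_{k+1}$. By the
inequality of arithmetic and geometric means, $P_k^2>P_{k-1}P_{k+1}$, which is the claim.
\end{proof}

\subsection{The tail}

\begin{proposition}[the ranks beyond the mean]\label{prop:tail}
Let $\ell\ge\ell_0$. Every sufficiently large graph $G$ with $\mad(G)\le2+1/(2\ell)$ satisfies $i_j<i_{j-1}/15$ for
$\mu_G(\Lambda)<j\le\alpha(G)$.
\end{proposition}

\begin{proof}
Put $g_j=ji_j/i_{j-1}$. For a uniform independent set of size $j-1$, let $m$ be the number of free vertices and $m'\le3m/2$
the number of edges between them. Counting extensions by one and by two vertices gives $g_j=\E m$ and
\[
g_jg_{j+1}=\E\bigl[m(m-1)-2m'\bigr]\ge g_j^2-4g_j .
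\]
So $g_{j+1}\ge g_j-4$ whenever $g_j>0$.

Work at activity $\Lambda$, and suppose that $j>\mu_G(\Lambda)$ and $g_j\ge j/15$. Let $l=\lfloor j/10^4\rfloor$. For $1\le i\le l$,
\[
\frac{P_{j+i}}{P_{j+i-1}}=\frac{\Lambda g_{j+i}}{j+i}\ge\frac{31}2\cdot\frac{1/15-4\cdot10^{-4}}{1+10^{-4}}>1.02 .
\]
Thus $P_{j+1}>0$ and $\Pp(K>j)\ge1.02^{\,l-1}P_{j+1}$. Markov's inequality gives $\Pp(K\le j)\ge1/(j+1)$. The indicator of
$K>j$ has Dirichlet form $(j+1)P_{j+1}$, so \eqref{eq:gap} yields $\gamma\cdot1.02^{\,l-1}\le(j+1)^2$. This fails for large
$n$, because $j>\mu_G(\Lambda)\ge cn$ by Lemma~\ref{lem:fourier}.
\end{proof}

\subsection{The proofs from their inputs}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take $\ell$ from Proposition~\ref{prop:lc}, put $\varepsilon=1/(2\ell)$, and let $n_0$ be large enough for
Propositions~\ref{prop:lc} and~\ref{prop:tail}. Write $k_1=\lfloor\mu_G(\Lambda)\rfloor$. The ratios $i_j/i_{j-1}$ decrease strictly for
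$1\le j\le k_1+1$, and they are less than $1/15$ for $j\ge k_1+1$. This proves (a). It also shows that, for $\lambda\le15$, once
$\lambda i_j/i_{j-1}$ is below $1$ it stays below $1$, which proves (b). For a forest, Theorem~\ref{thm:mean} gives
$\frac34\alpha(G)\le\mu_G(15)\le\mu_G(\Lambda)$, and (c) follows from Proposition~\ref{prop:lc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has at least $n_0$ vertices, apply Theorem~\ref{thm:large}(b) with $\lambda=1$. Otherwise $G$ has no cycle, by the girth
hypothesis, and the forest theorem applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
(a) Suppose that $G$ has girth at least $g$ and $\mad(G)>2+\varepsilon$. Let $H$ be a minimal subgraph with
$|E(H)|>(1+\varepsilon/2)|V(H)|$. It has no vertex of degree at most one, no component that is a cycle, and no path of at
least $2/\varepsilon$ vertices of degree two, since deleting any of these would preserve the inequality. Suppressing the
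vertices of degree two gives a minor of $G$ with minimum degree at least three and girth at least $g/(1+2/\varepsilon)$.
Thomassen~\cite{Thomassen} proved that a graph of minimum degree at least three has a $K_t$ minor if its girth is large
enough in terms of $t$. So for large $g$, a graph with no $K_t$ minor and girth at least $g$ satisfies the hypotheses of
Theorem~\ref{thm:main}.

(b) Consider one of the paths that replace the original edges. A subgraph contains at most $1+1/s$ times as many edges
of this path as internal vertices of it. Hence the subdivision has maximum average degree at most $2+2/s$, and its girth
exceeds $s$.
\end{proof}

\section{The inputs}\label{sec:inputs}

This section proves the spectral gap, the normal approximation and the Fourier bound used in
Section~\ref{sec:argument}. Unless stated otherwise, $0<\lambda\le\Lambda$.

\subsection{The cross terms}

This subsection bounds $\cM(f)=\sum_{u,v}|\langle L_uf,L_vf\rangle|$, where the sum is over all ordered pairs of vertices.

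\begin{lemma}[the cross terms]\label{lem:cross}
Let $\mad(G)<3$. There is an absolute constant $C_1$ such that
\[
\cM(f)\le C_1\bigl(\|Lf\|^2+\cE(f)\bigr)\qquad\text{for all }f .
\]
If $\lambda\le1/128$, then $\gap(G)\ge\frac12$.
\end{lemma}

\emph{Credit.} The expansion of $\|Lf\|^2$ is the Bochner identity of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP};
see~\cite{GJMPPS} for its use in the hard-core model. We use the nonnegative terms of the identity to pay for the
vertices of large degree.

\begin{proof}
Put $J_v(S)=f(S+v)-f(S)$ if $v$ is free in $S$, and $J_v(S)=0$ otherwise. Let
$\cE_v=\langle f,L_vf\rangle=\lambda\E J_v^2$. There are three kinds of terms.

First, $\|L_vf\|^2=(1+\lambda)\cE_v$. Second, if $u$ and $v$ are adjacent, then $L_uf\cdot L_vf$ vanishes unless both are free,
so $\langle L_uf,L_vf\rangle=\lambda^2\E J_uJ_v$. Third, if $u\ne v$ are not adjacent, they are independent given the state of the
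other vertices, and a computation on the four states of the pair gives
\[
\langle L_uf,L_vf\rangle=H_{uv}:=\lambda^2\,\E\bigl[\one_{\{u,v\text{ free}\}}\,(J_v(S+u)-J_v(S))^2\bigr]\ge0 .
\]
Let $\cH$ be the sum of $H_{uv}$ over the ordered nonadjacent pairs, and let $Q=2\lambda^2\sum_{uv\in E(G)}\E|J_uJ_v|$. Then
\begin{equation}\label{eq:bochner}
\|Lf\|^2\ge(1+\lambda)\cE(f)+\cH-Q,\qquad\cM(f)\le(1+\lambda)\cE(f)+\cH+Q .
\end{equation}

Every nonempty subgraph of $G$ has a vertex of degree at most two. So $G$ has a proper $3$-colouring, and its edges can
be directed from parents to children so that each vertex has at most two parents. A \emph{family} is the set of children
of a given vertex that have a given colour. Families are independent sets. Each vertex is the parent of at most two
nonempty families and belongs to at most two families.

Let $X$ be a family with parent $z$, and let $x=x(S)$ be the number of free vertices in $X$. By Cauchy--Schwarz,
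\begin{equation}\label{eq:family}
2|J_z|\sum_{v\in X}|J_v|\le16J_z^2+\frac1{16}\,\one_{\{z\text{ free}\}}\sum_{v\in X}xJ_v^2 .
\end{equation}
For distinct free vertices $u,v\in X$ we have
$J_v(S)^2\le2(J_v(S+u)-J_v(S))^2+2J_v(S+u)^2$. If $z$ is free in $S$, then $u$ is the only neighbour of $z$ in $S+u$. So the
map $(S,u)\mapsto S+u$ is injective on these pairs, and it multiplies probabilities by $\lambda$. Hence
\[
\lambda^2\,\E\sum_{u\in X-v}\one_{\{z,u\text{ free}\}}J_v(S+u)^2\le\lambda\E J_v^2=\cE_v .
\]
Writing $xJ_v^2$ as $J_v^2$ plus one copy of $J_v^2$ for each other free $u\in X$, we obtain
\[
\lambda^2\,\E\bigl[\one_{\{z\text{ free}\}}\,xJ_v^2\bigr]\le(\lambda+2)\cE_v+2\sum_{u\in X-v}H_{uv}.
\]
Multiply \eqref{eq:family} by $\lambda^2$, take expectations and sum over the families. The result is
\[
Q\le\Bigl(32\lambda+\frac{\lambda+2}8\Bigr)\cE(f)+\frac14\cH .
\]
By \eqref{eq:bochner}, $\|Lf\|^2\ge(\frac34-32\lambda)\cE(f)+\frac34\cH$. For $\lambda\le1/128$ this gives the gap. For all
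$\lambda\le\Lambda$ it bounds $\cH$, and hence $Q$ and $\cM(f)$, by a constant times $\|Lf\|^2+\cE(f)$.
\end{proof}

\subsection{The spectral gap of a pseudoforest}

This subsection bounds the variance of linear statistics on a forest and converts the bound into a spectral gap.

\begin{lemma}[linear statistics]\label{lem:linear}
There is an absolute constant $C_2$ such that, on every forest and for all reals $a_v$,
\[
\Var\sum_va_v\one_v\le C_2\sum_v\pi_va_v^2 .
\]
\end{lemma}

\emph{Credit.} The martingale expansion below appears in~\cite{ZL,LVZ,Levit}. The scalar inequality \eqref{eq:scalar}
is proved in~\cite[Section~4]{FLNYZ} for activities up to $12$.

\begin{proof}
Root each component. We first show that, for an absolute constant $\theta<1$,
\begin{equation}\label{eq:scalar}
Y_vp_v^2/\varphi_v\le\theta .
\end{equation}
Drop the subscript. By \eqref{eq:rec}, $\varphi/p^2-Y=h(p)-\log\lambda$, where
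\[
h(p)=\frac{\varphi}{p^2}+\log p+\varphi=\frac1p+\log p+\frac12+\sum_{j\ge1}\Bigl(\frac1j+\frac1{j+2}\Bigr)p^j .
\]
The function $h$ is convex on $(0,1)$. We have $h(0.45)>2.751$, $-0.103<h'(0.45)<0$ and $h'(\frac12)=12-16\log2>0$. So
its minimum is attained in $[0.45,0.5]$ and exceeds $2.745$, whereas $\log\Lambda<2.741$. Thus
$Yp^2/\varphi\le1-0.004\,p^2/\varphi$. Moreover
\begin{equation}\label{eq:weights}
p/(1+\Lambda)\le p^2/\varphi\le p,
\end{equation}
because $p\le\varphi\le p/(1-p)$. This proves \eqref{eq:scalar} when $p$ is bounded away from zero. For small $p$, use
$Yp^2/\varphi\le p\log(\Lambda/p)$.

Put $w_v=p_v^2/\varphi_v$ and $(Ax)_v=\sum_up_ux_u$, summed over the children $u$ of $v$. By Cauchy--Schwarz and
\eqref{eq:scalar},
\[
w_v(Ax)_v^2\le w_vY_v\sum_uw_ux_u^2\le\theta\sum_uw_ux_u^2 .
\]
So $A$ has norm at most $\sqrt\theta$ on $\ell^2(w)$. The solution $\delta$ of $\delta+A\delta=a$ therefore satisfies
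$\sum_vp_v\delta_v^2\le C\sum_vp_va_v^2$, by \eqref{eq:weights}.

Let $\xi_v=\one_v-p_v$ for a root, and $\xi_v=\one_v-p_v(1-\one_z)$ for a vertex with parent $z$. When parents are revealed
before their children, the $\xi_v$ are martingale differences with $\E\xi_v^2\le p_v$. Also $\sum_v\delta_v\xi_v$ differs from
$\sum_va_v\one_v$ by a constant. The variance is thus at most $\sum_vp_v\delta_v^2$. Finally $\pi_v\ge p_v/(1+\Lambda)$, since the parent of
$v$ is unoccupied with probability at least $1/(1+\Lambda)$.
\end{proof}

\begin{proposition}[the gap of a pseudoforest]\label{prop:pseudo}
There is an absolute constant $\gamma_0\in(0,1)$ such that $\gap(H)\ge\gamma_0$ for every pseudoforest $H$.
\end{proposition}

\emph{Credit.} The first half of the proof is the field dynamics of Chen, Feng, Yin and Zhang~\cite{CFYZ}, in the
continuous form of Chen and Eldan~\cite{CE}.

\begin{proof}
Suppose first that $H$ is a forest. Give the vertices independent exponential times of mean one, independent of $S$, and
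let $R_t$ be the set of vertices of $S$ whose time is at most $t$. Given the process up to time $t$, the set $S\setminus R_t$ is
hard-core on the forest $H-N[R_t]$ at activity $\lambda e^{-t}$. Denote this conditional law by a subscript $t$.

A vertex $v$ of $H-N[R_t]$ joins $R_t$ at rate $\pi_{v,t}=\E_t\one_v$. When it does, the martingale $\E_tf$ jumps by
$a_v=\Cov_t(f,\one_v)/\pi_{v,t}$. Consequently
\[
\frac d{dt}\,\E\Var_tf=-\frac d{dt}\,\E(\E_tf)^2=-\E\sum_v\pi_{v,t}a_v^2 .
\]
By Cauchy--Schwarz and Lemma~\ref{lem:linear},
\[
\sum_v\pi_{v,t}a_v^2=\Cov_t\Bigl(f,\sum_va_v\one_v\Bigr)\le\Bigl(C_2\Var_tf\,\sum_v\pi_{v,t}a_v^2\Bigr)^{1/2},
\]
so this sum is at most $C_2\Var_tf$. Hence $\Var f\le e^{C_2t}\,\E\Var_tf$. At $t=\log(128\Lambda)$ the activity is at most
$1/128$, and Lemma~\ref{lem:cross} gives
\[
\E\Var_tf\le2\,\E\sum_{v\in S\setminus R_t}\bigl(f(S)-f(S-v)\bigr)^2\le2\cE(f).
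\]
So $\Var f\le C\cE(f)$ on every forest.

The gap of a disjoint union is the least gap of its components, so it remains to treat a connected graph $H$ with one
cycle. Let $z$ lie on the cycle, and put $\tilde f(S)=f(S\setminus\{z\})$ and $m=\E[f\mid z\notin S]$. Clearly
$\|f-\tilde f\|^2\le\cE(f)$. Deleting $z$ from a set that contains it divides the probability by $\lambda$, and $H-z$ is a forest.
Therefore
\[
\|\tilde f-m\|^2\le(1+\lambda)\,\E\bigl[\one_{\{z\notin S\}}(f-m)^2\bigr]\le(1+\lambda)C\cE(f).
\]
The triangle inequality now bounds $\Var f\le\|f-m\|^2$ by a constant times $\cE(f)$.
\end{proof}

\subsection{The spectral gap of a sparse graph}

\begin{theorem}[the gap and the variance bound]\label{thm:gap}
There are absolute constants $\gamma>0$, $C_0$ and $\ell_0\ge3$ with the following property. If $\ell\ge\ell_0$ and
$\mad(G)\le2+1/(2\ell)$, then $\gap(G)\ge\gamma$ and $\sigma_G^2\le\lambda n/\gamma$. Moreover there is a set $D\subseteq V(G)$ such
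that $G-D$ is a pseudoforest with no path on $4\ell$ vertices and
\[
\Var\bigl(\E[K\mid S\cap D]\bigr)\le C_0\lambda n/\ell .
\]
\end{theorem}

\emph{Credit.} Averaging the squares of partial generators is the method of Knabe~\cite{Knabe}.

\begin{proof}
Let $D$ be the random set of Lemma~\ref{lem:delete}, with expectation $\E_D$. Put $U=V(G)\setminus D$ and $\eta=2/\ell$. On the
independent sets with a given value of $S\cap D$, the operator $L_U$ acts as the generator of the pseudoforest
$G-D-N(S\cap D)$. By Proposition~\ref{prop:pseudo} and \eqref{eq:gap},
$\|L_Uf\|^2\ge\gamma_0\langle f,L_Uf\rangle$. A given vertex lies in $U$ with probability at least $1-\eta$, and a given pair
with probability at least $1-2\eta$. Averaging over $D$ gives
\[
\gamma_0(1-\eta)\,\cE(f)\le\E_D\|L_Uf\|^2\le\|Lf\|^2+2\eta\,\cM(f).
\]
By Lemma~\ref{lem:cross},
\[
\bigl(\gamma_0(1-\eta)-2\eta C_1\bigr)\cE(f)\le(1+2\eta C_1)\|Lf\|^2 .
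\]
If $\ell_0$ is large enough, this shows that $\gap(G)\ge\gamma:=\gamma_0/2$. The bound on $\sigma_G^2$ follows.

Next let $h$ solve $Lh=K-\E K$. Then $\|Lh\|^2=\sigma_G^2$ and $\cE(h)\le\sigma_G^2/\gamma$, so $\cM(h)\le C\lambda n$ by
Lemma~\ref{lem:cross}. For $v\notin D$ we have $\E[L_vh\mid S\cap D]=0$. Thus
\[
\E[K\mid S\cap D]-\E K=\E[L_Dh\mid S\cap D],
\]
and the variance in the statement is at most $\|L_Dh\|^2$. Since
\[
\E_D\|L_Dh\|^2=\sum_{u,v}\Pp(u,v\in D)\,\langle L_uh,L_vh\rangle\le\eta\,\cM(h),
\]
some value of $D$ has the required property.
\end{proof}

\subsection{The normal approximation}

\begin{theorem}[graphs without long paths]\label{thm:normal}
Fix $s$ and $T$. Let $\lambda\le\Lambda$ satisfy $\nu=\lambda n\ge n^{1/4}$, and let $H$ be a pseudoforest with at most $n$ vertices and
no path on $s$ vertices. Then, uniformly in $H$ and $\lambda$,
\[
\sup_{|x|\le T}\Bigl|\E e^{ix(K-\mu_H(\lambda))/\sqrt\nu}-e^{-\sigma_H^2x^2/(2\nu)}\Bigr|\longrightarrow0\qquad(n\to\infty).
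\]
\end{theorem}

\begin{proof}
Let $\partial=\lambda\,d/d\lambda$. We bound the third cumulant $\partial^3\log I(H;\lambda)$ at all activities $\lambda\le16$. For a vertex
$v$ of an induced subgraph $H'$ of $H$, use the notation of Section~\ref{sec:messages} and put
$a(H',v)=1+\max_{1\le j\le3}|\partial^j\log r|$. As $\varphi=\log(1+r)$, the chain rule gives $|\partial^j\varphi|\le5pa^3$ for
$1\le j\le3$. So \eqref{eq:rec} implies
\begin{equation}\label{eq:arec}
a(H',v)\le2+5\sum_ip_ia_i^3,
\end{equation}
where the index $i$ refers to the pair $(H'_i,z_i)$.

Define $b_1=0$ and $b_{j+1}=3b_j+8$. We claim that, for large $n$, if every path of $H'$ starting at $v$ has at most $j\le s$
vertices, then
\[
a(H',v)\le(2+Y)(\log n)^{b_j}.
\]
For $j=1$ we have $a=2$. In the step from $j$ to $j+1$, the induction hypothesis applies to every pair $(H'_i,z_i)$. If
$Y_i\le(\log n)^2$, then $p_ia_i^3\le\varphi_i(\log n)^{3b_j+7}$. If $Y_i>(\log n)^2$, then $p_i\le16e^{-Y_i}$ gives
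$p_ia_i^3\le1/n$. Since $\sum_i\varphi_i=Y$, inequality \eqref{eq:arec} yields $a\le7+5Y(\log n)^{3b_j+7}$, which proves the claim.

Deleting the vertices of $H$ one at a time expresses $\log I(H;\lambda)$ as a sum of at most $n$ terms $\varphi(H',v)$. Each of
them satisfies
\[
|\partial^3\varphi|\le5\lambda e^{-Y}(2+Y)^3(\log n)^{3b_s}\le C\lambda(\log n)^{3b_s}.
\]
By Taylor's theorem in $\log\lambda$, for every fixed real $x$,
\[
\log\E e^{x(K-\mu_H(\lambda))/\sqrt\nu}=\frac{\sigma_H^2x^2}{2\nu}+O\bigl(|x|^3\nu^{-1/2}(\log n)^{3b_s}\bigr),
\]
and the error tends to zero. Proposition~\ref{prop:pseudo} gives $\sigma_H^2/\nu\le1/\gamma_0$. So every sequence of instances with
$n\to\infty$ has a subsequence along which the moment generating functions converge to that of a centred normal law,
possibly degenerate. Along it the laws converge weakly, and the characteristic functions converge uniformly on $[-T,T]$.
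\end{proof}

\subsection{The Fourier bound}

\begin{lemma}[the Fourier bound]\label{lem:fourier}
Let $\mad(G)<3$. For every $\lambda>0$ and $|t|\le\pi$,
\[
|\E e^{itK}|\le\exp\Bigl(-\frac{\lambda nt^2}{60(1+\lambda)^7}\Bigr)\qquad\text{and}\qquad
\mu_G(\lambda)\ge\frac{\lambda n}{6(1+\lambda)^6}.
\]
\end{lemma}

\emph{Credit.} This is the argument of~\cite[Section~6]{FLNYZ}, with an independent set of vertices of small degree in
place of a side of a bipartition.

\begin{proof}
At least half of the vertices have degree at most five, and $G$ is $3$-colourable. So there is an independent set $B$ of
at least $n/6$ such vertices. Let $M$ count the vertices of $B$ with no neighbour in $S$. Given $S\setminus B$, the variable
$|S\cap B|$ is binomial with parameters $M$ and $\lambda/(1+\lambda)$. Therefore
\[
|\E e^{itK}|\le\E\Bigl(1-\frac{4\lambda\sin^2(t/2)}{(1+\lambda)^2}\Bigr)^{M/2}\le\E\beta^M,\qquad
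\beta=1-\frac{\lambda t^2}{\pi^2(1+\lambda)^2}.
\]
For $0\le u\le\lambda$, let $Z(u)$ be the partition function with activity $u$ on $B$ and $\lambda$ elsewhere, and let $\E_u$ be the
corresponding expectation. Conditioning the neighbours of a vertex to be unoccupied one at a time gives
\[
(1+u)\frac{Z'(u)}{Z(u)}=\E_uM\ge\frac n{6(1+\lambda)^5}.
\]
At $u=\lambda$ this proves the bound on the mean. The number $\tau=(1+\lambda)\beta-1$ lies in $[0,\lambda]$, and
$\E\beta^M=Z(\tau)/Z(\lambda)$. Integrating from $\tau$ to $\lambda$ gives $\E\beta^M\le\beta^{\,n/(6(1+\lambda)^5)}$, and $6\pi^2<60$.
\end{proof}

\section{The mean of a forest}\label{sec:mean}

This section proves the bound that converts Proposition~\ref{prop:lc} into Theorem~\ref{thm:large}(c). Here $\lambda=15$,
$a=0.271$ and $b=0.047$.

\begin{theorem}[occupation at $15$]\label{thm:mean}
Every forest $F$ satisfies $\mu_F(15)\ge\frac34\alpha(F)$.
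\end{theorem}

\begin{lemma}[three scalar inequalities]\label{lem:scalars}
Let $0<r\le15$, $p=r/(1+r)$, $\varphi=\log(1+r)$ and $Y=\log(15/r)$. Then
\[
\textup{(i)}\ \ aY-\tfrac34\ge-a\varphi,\qquad
\textup{(ii)}\ \ (1-p)aY+p-\tfrac34\ge b\varphi,\qquad
\textup{(iii)}\ \ (1-p)bY+p(1-aY)\ge a\varphi .
\]
\end{lemma}

\begin{proof}
Part (i) holds because $Y+\varphi\ge\log16$ and $a\log16>\frac34$. For the other parts we use that, for $\beta,\kappa>0$, the minimum
of $\beta r+\kappa Y$ over $r>0$ is $\kappa(1+\log(15\beta/\kappa))$.

By convexity, $(1+r)\varphi\le\frac{16\log16}{15}\,r$ on $[0,15]$. The difference of the two sides of (ii), multiplied by
$1+r$, is therefore
\[
\tfrac r4+aY-\tfrac34-b(1+r)\varphi\ \ge\ 0.111r+aY-\tfrac34\ >\ 0.762-0.75 .
\]
The binary entropy is at most $\log2$, so $(1+r)\varphi-r\log r\le(1+r)\log2$. The difference of the two sides of (iii),
multiplied by $1+r$, is therefore
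\[
(1-a\log15)r+bY-a\bigl((1+r)\varphi-r\log r\bigr)\ \ge\ 0.078r+bY-a\log2\ >\ 0.198-0.188 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Let $A$ be a maximum independent set, and root each component. Put
\[
s_v=\mu_{T_v}(15)-\tfrac34|A\cap V(T_v)|,\qquad s_v^-=\mu_{T_v-v}(15)-\tfrac34|A\cap V(T_v)| .
\]
Conditioning on $v$ gives, with sums over the children $u$ of $v$,
\[
s_v^-=\sum_us_u-\tfrac34\one_{\{v\in A\}},\qquad
s_v=(1-p_v)\sum_us_u+p_v\Bigl(1+\sum_us_u^-\Bigr)-\tfrac34\one_{\{v\in A\}} .
\]
We prove by induction from the leaves that
\[
s_v\ge b\varphi_v\ \text{ and }\ s_v^-\ge-a\varphi_v\quad\text{if }v\in A,\qquad\qquad
s_v\ge a\varphi_v\ \text{ and }\ s_v^-\ge0\quad\text{if }v\notin A .
\]
If $v\in A$, no child lies in $A$. So $\sum s_u\ge aY_v$ and $\sum s_u^-\ge0$, and Lemma~\ref{lem:scalars}(i) and (ii) give the
claim. If $v\notin A$, then $\sum s_u\ge bY_v\ge0$ and $\sum s_u^-\ge-aY_v$, and Lemma~\ref{lem:scalars}(iii) gives the claim.
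Summing $s_v\ge0$ over the roots completes the proof.
\end{proof}

\section{The counterexamples}\label{sec:limits}

This section proves Theorem~\ref{thm:limits}. In both constructions the state of the root accounts for most of the
variance of $K$, so that the law of $K$ has two separated parts.

\emph{Credit.} The mechanism is that of Kesten and Stigum~\cite{KS}. Trees with boundaries tuned to a fixed point of the
hard-core recursion were used by Restrepo, \v{S}tefankovi\v{c}, Vera, Vigoda and Yang~\cite{RSVVY} to slow down the Glauber
dynamics; see also the trees with unbounded spectral independence in~\cite{CYYZ}.

\subsection{The variance recursion}

Fix an integer $d$, a graph $R$, and a graph $G_0$ with a distinguished \emph{root set} of vertices. Form $G_h$ from a copy of
$R$, which is its root set, and $d$ copies of $G_{h-1}$, by joining every vertex of $R$ to every vertex of the $d$ old root
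sets. In the hard-core model on $G_h$, let $B$ be the indicator that $S$ meets the root set, and put
\[
\delta_h=\E[K\mid B=1]-\E[K\mid B=0],\qquad V_h=\Var K,\qquad V_h^{j}=\Var(K\mid B=j).
\]
Let $\bar a$ be the mean size of a hard-core set in $R$, conditioned to be nonempty.

\begin{lemma}[the share of the root]\label{lem:share}
Suppose that $p=\Pp(B=1)$ on $G_0$ satisfies
\[
\frac p{1-p}=\bigl(I(R;\lambda)-1\bigr)(1-p)^d,\qquad dp^2>1,\qquad\delta_0\ne\frac{\bar a}{1+dp}.
\]
Put $t=1/(dp^2)$, $\theta=(1-p)t+pt^2$ and $v=p(1-p)/(1-\theta)$. Then $\Pp(B=1)=p$ on every $G_h$, $|\delta_h|$ is of order
$(dp)^h$, and
\[
V_h/\delta_h^2\to v,\qquad V_h^0/\delta_h^2\to tv,\qquad V_h^1/\delta_h^2\to t^2v .
\]
\end{lemma}

\begin{proof}
The first hypothesis says that $p$ is a fixed point of the recursion for $\Pp(B=1)$. Given $B=0$, the $d$ copies of $G_{h-1}$
are independent and unconditioned. Given $B=1$, they are independent and each is conditioned to avoid its root set. Hence,
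for $h\ge1$,
\[
\delta_h=\bar a-dp\,\delta_{h-1},\qquad V_h^0=dV_{h-1},\qquad V_h^1=dV_{h-1}^0+O(1).
\]
As $dp>1$ and $\delta_0$ is not the fixed point of the first recursion, $|\delta_h|$ has order $(dp)^h$ and
$\delta_h/\delta_{h-1}\to-dp$. By total variance, $V_h=p(1-p)\delta_h^2+(1-p)V_h^0+pV_h^1$. So $v_h=V_h/\delta_h^2$ satisfies
\[
v_h=p(1-p)+\bigl((1-p)t+o(1)\bigr)v_{h-1}+\bigl(pt^2+o(1)\bigr)v_{h-2}+o(1).
\]
Since $\theta<1$, the sequence is bounded. Taking upper and lower limits shows that $v_h\to v$, and the other two limits
follow.
\end{proof}

\subsection{Trees}

\begin{lemma}[mean deviation]\label{lem:deviation}
If $X$ has a log-concave density and median $m$, then $\E|X-m|\le\frac{\sqrt3}2\sqrt{\Var X}$.
\end{lemma}

\begin{proof}
Let $f$ be the density and $Q$ the quantile function. The function $f\circ Q$ is concave on $(0,1)$, since its derivative is
$(\log f)'\circ Q$. So $Q'=1/(f\circ Q)$ is convex. Put $w(u)=\min(u,1-u)-\frac32u(1-u)$. This function is symmetric about
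$\frac12$ and has integral zero, so it is orthogonal to the affine functions. It is nonnegative on $[\frac13,\frac23]$ and
nonpositive elsewhere. Subtracting from $Q'$ the affine function that agrees with it at $\frac13$ and $\frac23$ shows that
$\int_0^1wQ'\le0$. Hence, for $U$ uniform on $(0,1)$,
\[
\E|X-m|=\int_0^1\min(u,1-u)Q'(u)\,du\le\frac32\int_0^1u(1-u)Q'(u)\,du=3\Cov(U,Q(U)).
\]
Apply Cauchy--Schwarz with $\Var U=\frac1{12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
Take $d=11$, let $R$ be a single vertex, and let $G_0$ be an edge with one end as its root. Then $G_h$ is the complete
$11$-ary tree of height $h$ with a pendant vertex attached to every leaf. By the intermediate value theorem there is
$\lambda\in(1023,2047)$ with
\[
\Bigl(\frac{1+2\lambda}{1+\lambda}\Bigr)^{11}=1+\lambda .
\]
At this activity, $p=\lambda/(1+2\lambda)$, $\delta_0=1/(1+\lambda)$ and $\bar a=1$ satisfy the hypotheses of Lemma~\ref{lem:share}. Moreover
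\begin{equation}\label{eq:numbers}
0<1-2p<\tfrac1{2047},\qquad t<0.364,\qquad\theta<0.2484 .
\end{equation}

The marginals of the $11$-ary tree obey $\pi_{\rm child}=p(1-\pi_{\rm parent})$, so they tend to $\pi_*=p/(1+p)<\frac13$ as the
depth grows. Therefore
\[
\frac{\E K}{11^h}\longrightarrow\frac{11}{10}\pi_*+(1-\pi_*)\frac\lambda{1+\lambda}<\frac{31}{30}.
\]
The pendant vertices and their grandparents form an independent set, so $\alpha=\alpha(G_h)\ge\frac{12}{11}\cdot11^h$. Since
$\frac{31}{30}<\frac{19}{20}\cdot\frac{12}{11}$ and $\sqrt{V_h}=O((11p)^h)=o(11^h)$, Chebyshev's inequality gives
$\Pp(K>\frac{19}{20}\alpha)\to0$.

Suppose that, for infinitely many $h$, the sequence of $G_h$ is log-concave at every $k\le\frac{19}{20}\alpha$. Pass to a
subsequence along which $((K-\E K)/\sqrt{V_h},B)$ converges in law to a pair $(X,B)$. The second moments are bounded, so
$\E X=0$ and $\Var X\le1$. By Lemma~\ref{lem:share} and \eqref{eq:numbers},
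\begin{equation}\label{eq:corr}
|\E X(2B-1)|=\lim\frac{2p(1-p)|\delta_h|}{\sqrt{V_h}}=2\sqrt{p(1-p)(1-\theta)}>0.8669 .
\end{equation}
In particular $X$ is not constant.

Interpolate the numbers $P_k$, $k\le\frac{19}{20}\alpha$, log-linearly. The result is a log-concave function whose $L^1$ distance
from the corresponding step function is $O(\max_kP_k)$, and $\max_kP_k\to0$ by Lemma~\ref{lem:fourier}. So the law of $X$ is a
weak limit of log-concave laws. Such a limit is a point mass or has a log-concave density~\cite{Borell}, and
Lemma~\ref{lem:deviation} applies. The median satisfies $|m|\le\sqrt{\Var X}\le1$, whence
\[
|\E X(2B-1)|\le\E|X-m|+|m|\,(1-2p)\le\tfrac{\sqrt3}2+\tfrac1{2047}<0.8666 .
\]
This contradicts \eqref{eq:corr}. So log-concavity fails at some $k\le\frac{19}{20}\alpha$ for every large $h$.
\end{proof}

\subsection{Graphs of bounded treewidth}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
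Take $d=40$ and $\lambda=1$, let $R$ be the star $K_{1,40}$, and let $G_0$ be a single vertex, which is its root set. The degrees
of $G_h$ are bounded. The unions of a root set with the root set above it are the bags of a tree decomposition of width at
most $81$. Directing each edge towards the higher root set, or towards the centre of its star, gives outdegrees at most
$42$, so $\mad(G_h)\le84$.

We have $I(R;1)-1=2^{40}$, $p=\frac12$, $\delta_0=1$ and $\bar a=20+2^{-40}$. So Lemma~\ref{lem:share} applies, with $t=0.1$,
$\theta=0.055$ and $v<0.2646$. The variable $X=(K-\E[K\mid B=0])/\delta_h$ has conditional mean $j$ given $B=j$. For large $h$,
Chebyshev's inequality shows that $\Pp(|X-j|>\frac14\mid B=j)$ is less than $0.424$ for $j=0$ and less than $0.043$ for $j=1$.
Hence
\[
\Pp\bigl(-\tfrac14\le X\le\tfrac14\bigr)>0.288,\qquad\Pp\bigl(\tfrac14<X<\tfrac34\bigr)<0.234,\qquad
\Pp\bigl(\tfrac34\le X\le\tfrac54\bigr)>0.478 .
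\]
These events correspond to three consecutive intervals of ranks, each containing $|\delta_h|/2+O(1)$ integers. For large $h$,
some $P_k$ in the middle interval is therefore smaller than a term in each of the outer intervals. As $\lambda=1$, the $P_k$ are
proportional to the $i_k$, and the independence sequence is not unimodal.
\end{proof}

\section{Scope and open questions}\label{sec:scope}

The only computer-assisted ingredient is the forest theorem, which enters Theorem~\ref{thm:main}, and through it
Corollary~\ref{cor:classes}, for forests with fewer than $n_0$ vertices. We do not give a new proof for those forests.
Theorems~\ref{thm:large} and~\ref{thm:limits} are independent of it.

We have not computed $\varepsilon$ or $n_0$, and our arguments would give very poor values. The supremum of the bounds on
$\mad(G)$ that force unimodality in all large graphs is greater than $2$ and at most $84$. The supremum of the numbers $c$
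such that all large forests are log-concave up to rank $c\alpha$ lies in $[\frac34,\frac{19}{20}]$. We do not know either value.
We also do not know whether the girth hypothesis can be removed from Theorem~\ref{thm:main}, or whether
Theorem~\ref{thm:large}(c) holds for forests of every order.

\begin{thebibliography}{99}\small
\bibitem{AMSE} Y. Alavi, P. J. Malde, A. J. Schwenk and P. Erd\H{o}s, The vertex independence sequence of a graph is not
constrained, \emph{Congr. Numer.} 58 (1987), 15--23.
\bibitem{BR} C. Bautista-Ramos, Unbounded log-concavity breaks in independence polynomials of spherically symmetric
trees, arXiv:2610.04172.
\bibitem{BK} A. Bhattacharyya and J. Kahn, A bipartite graph with non-unimodal independent set sequence,
\emph{Electron. J. Combin.} 20 (2013).
\bibitem{Borell} C. Borell, Convex measures on locally convex spaces, \emph{Ark. Mat.} 12 (1974), 239--252.
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, Spectral gap estimates for interacting particle systems
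via a Bochner-type identity, \emph{J. Funct. Anal.} 232 (2006), 222--258.
\bibitem{CFYZ} X. Chen, W. Feng, Y. Yin and X. Zhang, Rapid mixing of Glauber dynamics via spectral independence for all
degrees, \emph{Proc. FOCS 2021}.
\bibitem{CYYZ} X. Chen, X. Yang, Y. Yin and X. Zhang, Spectral independence beyond total influence on trees and related
graphs, arXiv:2404.04668.
\bibitem{CE} Y. Chen and R. Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains,
\emph{Proc. FOCS 2022}.
\bibitem{CS} M. Chudnovsky and P. Seymour, The roots of the independence polynomial of a clawfree graph,
\emph{J. Combin. Theory Ser. B} 97 (2007), 350--357.
\bibitem{DS} Z. Dvo\v{r}\'ak and J.-S. Sereni, On fractional fragility rates of graph classes,
\emph{Electron. J. Combin.} 27 (2020).
\bibitem{EHSV} C. Efthymiou, T. P. Hayes, D. \v{S}tefankovi\v{c} and E. Vigoda, Optimal mixing via tensorization for
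random independent sets on arbitrary trees, arXiv:2307.07727.
\bibitem{Fan} H. Fan, Prescribed and simultaneous failures of log-concavity in trees with perfect matchings,
arXiv:2610.18340.
\bibitem{FLNYZ} E. X. Fang, J. Lu, E. Nevo, Y. Yao and H. Zheng, Unimodality of independence polynomials for
sufficiently large forests, arXiv:2609.20961.
\bibitem{Galvin} D. Galvin, Trees with non log-concave independent set sequences, arXiv:2502.10654.
\bibitem{GJMPPS} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, A simple proof of rapid
mixing on random regular graphs beyond uniqueness, arXiv:2606.27545.
\bibitem{Hamidoune} Y. O. Hamidoune, On the numbers of independent $k$-sets in a claw free graph,
\emph{J. Combin. Theory Ser. B} 50 (1990), 241--244.
\bibitem{JPSS} V. Jain, W. Perkins, A. Sah and M. Sawhney, Approximate counting and sampling via local central limit
theorems, \emph{Proc. STOC 2022}.
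\bibitem{KLYM} O. Kadrawi, V. E. Levit, R. Yosef and M. Mizrachi, On computing of independence polynomials of trees, in
\emph{Recent Research in Polynomials}, IntechOpen, 2023.
\bibitem{KS} H. Kesten and B. P. Stigum, Additional limit theorems for indecomposable multidimensional Galton--Watson
processes, \emph{Ann. Math. Statist.} 37 (1966), 1463--1481.
\bibitem{Knabe} S. Knabe, Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets,
\emph{J. Statist. Phys.} 52 (1988), 627--638.
\bibitem{Levit} V. E. Levit, Barrier log-concavity of large forests, arXiv:2610.22098.
\bibitem{LVZ} W. Li, K. Vallier and T. Zhang, Unimodality of forest independence polynomials, arXiv:2610.07943.
\bibitem{RSVVY} R. Restrepo, D. \v{S}tefankovi\v{c}, J. C. Vera, E. Vigoda and L. Yang, Phase transition for Glauber
dynamics for independent sets on regular trees, \emph{SIAM J. Discrete Math.} 28 (2014), 835--861.
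\bibitem{Thomassen} C. Thomassen, Girth in graphs, \emph{J. Combin. Theory Ser. B} 35 (1983), 129--141.
\bibitem{Weitz} D. Weitz, Counting independent sets up to the tree threshold, \emph{Proc. STOC 2006}.
\bibitem{ZL} T. Zhang and W. Li, Unimodality of forest independence polynomials, manuscript, Zenodo, September 2026.
\end{thebibliography}

\end{document}
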